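\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\textbf{An Elementary Lower Bound for the Maximal Operator of Multiplicative Characters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the constant in the Carleson-Hunt inequality for Dirichlet characters modulo $p$ is $\gg \log\log(p)$, for every odd prime $p$.
\end{abstract}

\section{Introduction}

Write $e(x):=e^{2\pi i x}$. By the Carleson-Hunt inequality, the maximal partial sum of a trigonometric series obeys
\[
\int_0^1 \max_{\ell}\left|\sum_{n=1}^{\ell} a_n e(nx)\right|^2 dx \ll \sum_n |a_n|^2 .
\]
To pose the same question for the Dirichlet characters modulo $N$, let $\Delta(N)\geq 0$ be the best constant in
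\begin{equation}\label{Delta}
\frac{1}{\phi(N)}\sum_{\chi \bmod N}\ \max_{\ell<N}\left|\sum_{n=1}^{\ell} a_n\chi(n)\right|^2 \leq \Delta(N)^2 \sum_{n=1}^{N-1}|a_n|^2,
\end{equation}
where the $a_n$ are complex numbers supported on the integers coprime to $N$. A single nonzero coefficient shows that $\Delta(N)\geq 1$, and the Rademacher-Menshov theorem gives $\Delta(N)\ll\log(N)$.

A.~Lewko and M.~Lewko \cite{LL} discovered that $\Delta(N)$ is unbounded. They proved that $(\log\log(p))^{1/4}\ll\Delta(p)$ on a set of primes of positive relative density. Their proof, the only one we know of, rests on four results: Fouvry's theorem on large prime factors of $p-1$ \cite{F}, Weil's bound for exponential sums, the Erd\H{o}s-Tur\'an-Koksma inequality, and Nakata's quantitative version of Kolmogorov's rearrangement theorem \cite{N}. Using only digit expansions, geometric series and partial summation, we will show:

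\begin{theorem}\label{main}
For every odd prime $p$,
\[
\log\log(p)\ll\Delta(p),
\]
where the implied constant is absolute.
\end{theorem}

This contains the theorem of \cite{LL}, with the exponent $1$ in place of $1/4$ and with all odd primes in place of a positive proportion. The proof invokes no result from the literature. In Section \ref{sec:remarks} we extend it to composite moduli.

We keep the plan of \cite{LL}, which is to find a badly ordered trigonometric system along a geometric progression modulo $p$. There the progression is $g,g^2,\ldots,g^s$, and finding a ratio $g$ that puts it in a given order is an equidistribution problem on a curve. We instead fix the ratio to be $s$ and vary the first term $u$. The order of $u,us,us^2,\ldots$ modulo $p$ can then be read off from the base $s$ digits of $u/p$, which we are free to prescribe.

For the bad ordering we list the frequencies of a double trigonometric polynomial by slope. This idea is due to Karagulyan \cite{K}, who used it to show that the Rademacher-Menshov bound is sharp for rearrangements of the trigonometric system. His argument transfers to the torus an example of Demeter \cite{D} for directional Hilbert transforms in the plane. We write down a lattice version of that example, in which the relevant partial sum can be estimated directly.

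\section{Auxiliary Results}\label{sec:aux}

Two short propositions are needed. The first rests on the familiar fact that the map $x\mapsto sx \pmod 1$ realizes every order pattern of length $s$ (see Amig\'o, Elizalde and Kennel \cite{AEK}, Proposition 3).

\begin{proposition}\label{digits}
Let $1\leq r<s$ be integers, let $m_1,\ldots,m_r$ be distinct elements of $\{0,1,\ldots,s-1\}$, and let $p>s^s$ be prime. Then there is an integer $u$ such that the least nonnegative residues $n_i$ of $us^{m_i}$ modulo $p$ satisfy
\[
0<n_1<n_2<\cdots<n_r<p.
\]
\end{proposition}

\begin{proof}
Prescribe the first $s$ digits of a number in $[0,1)$, written in base $s$, by putting the digit $i$ in place $m_i+1$ for each $i\leq r$, and $0$ in the other places. The numbers that begin with these digits form an interval of length $s^{-s}>1/p$, so one of them is a fraction $u/p$. Multiplication by $s^{m_i}$ shifts the expansion by $m_i$ places. Hence $n_i/p$, which is the fractional part of $s^{m_i}u/p$, has first digit $i$. That is, $i/s\leq n_i/p<(i+1)/s$.
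\end{proof}

The second is the lattice version of the example of Demeter and Karagulyan. For an integer $K\geq 12$, let
\[
T:=\{(j,k)\in\mathbb{Z}^2 : K\leq j<K^2,\ 0\leq k<j\},
\qquad
H:=\sum_{(j,k)\in T}\frac{1}{j^2}=\sum_{K\leq j<K^2}\frac1j ,
\]
and note that $H\geq\log(K)>2$. We define
\begin{equation}\label{Mdef}
\mathcal{M}(x,y):=\max_{0<t\leq 1}\Bigg|\sum_{\substack{(j,k)\in T\\ k/j<t}}\frac{e(ky-jx)}{j}\Bigg|.
\end{equation}
Only finitely many different sums occur here, so $\mathcal{M}$ is continuous. It has period $1$ in each variable.

\begin{proposition}\label{slopes}
For every integer $K\geq 12$,
\[
\int_0^1\!\!\int_0^1 \mathcal{M}(x,y)^2\,dx\,dy\geq \frac{H^2}{128\pi^2}\log(K/12).
\]
\end{proposition}

\begin{proof}
Suppose that $1/K\leq x\leq y\leq 1/6$, and let $S$ be the sum in (\ref{Mdef}) with $t=x/y$. For each $j$, the variable $k$ runs from $0$ to $\lceil tj\rceil-1$. Summing this geometric series gives
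\[
(e(y)-1)\,S=\sum_{K\leq j<K^2}\frac{e(\lceil tj\rceil y-jx)}{j}-\sum_{K\leq j<K^2}\frac{e(-jx)}{j}.
\]
By our choice of $t$, each phase $\lceil tj\rceil y-jx=(\lceil tj\rceil-tj)y$ lies in $[0,1/6]$. The first sum therefore has real part at least $H\cos(\pi/3)=H/2$.

The sum of $e(-jx)$ over any interval of integers has modulus at most $1/\sin(\pi x)\leq 1/(2x)\leq K/2$. The weights $1/j$ decrease from $1/K$, so by partial summation the second sum has modulus at most $1/2\leq H/4$. Since $|e(y)-1|\leq 2\pi y$, we conclude that
\[
\mathcal{M}(x,y)\geq|S|\geq\frac{H}{8\pi y}.
\]
Integrating over the region $2/K\leq y\leq 1/6$, $y/2\leq x\leq y$, we obtain
\[
\int_0^1\!\!\int_0^1 \mathcal{M}(x,y)^2\,dx\,dy
\geq\int_{2/K}^{1/6}\frac{y}{2}\cdot\frac{H^2}{64\pi^2y^2}\,dy
=\frac{H^2}{128\pi^2}\log(K/12). \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

As $\Delta(p)\geq1$, we may assume that $p$ is large. Put $K:=\lfloor\log^{1/5}(p)\rfloor$ and $s:=K^4$. Then $s\log(s)=4K^4\log(K)<K^5\leq\log(p)$, so $s^s<p$.

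List the points of $T$ as $(j_1,k_1),\ldots,(j_r,k_r)$ in order of nondecreasing slope $k/j$, and let $m_i:=K^2j_i+k_i$. Because $0\leq k_i<j_i<K^2$, we have $r<s$, and the $m_i$ are distinct elements of $\{0,\ldots,s-1\}$. Proposition \ref{digits} supplies an integer $u$ and residues
\[
0<n_1<\cdots<n_r<p,\qquad n_i\equiv u\,s^{K^2j_i+k_i}\pmod p.
\]
In particular, $p$ divides neither $u$ nor $s$.

Fix real numbers $x$ and $y$. We choose the coefficients
\[
a_{n_i}:=\frac{e(k_iy-j_ix)}{j_i}\qquad(1\leq i\leq r),
\]
and $a_n:=0$ for all other $n$, so that $\sum_n|a_n|^2=H$. Given a character $\chi$ modulo $p$, write $\chi(s)=e(\theta_\chi)$ with $\theta_\chi$ real. By multiplicativity,
\[
a_{n_i}\chi(n_i)=\chi(u)\,\frac{e\big(k_i(y+\theta_\chi)-j_i(x-K^2\theta_\chi)\big)}{j_i}.
\]
For each $t\in(0,1]$, the indices with $k_i/j_i<t$ form an initial segment of $1,\ldots,r$. Since the $n_i$ increase, these are exactly the indices with $n_i\leq\ell$, for some $\ell<p$. As $|\chi(u)|=1$, it follows that
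\[
\mathcal{M}(x-K^2\theta_\chi,\,y+\theta_\chi)\leq\max_{\ell<p}\left|\sum_{n=1}^{\ell}a_n\chi(n)\right|.
\]
Thus (\ref{Delta}) gives
\[
\frac{1}{p-1}\sum_{\chi\bmod p}\mathcal{M}(x-K^2\theta_\chi,\,y+\theta_\chi)^2\leq\Delta(p)^2H
\]
for all $x$ and $y$. Now integrate over $(x,y)\in[0,1]^2$. By periodicity, each of the $p-1$ terms has the same integral as $\mathcal{M}^2$. Proposition \ref{slopes} and the bound $H\geq\log(K)$ then yield
\[
\Delta(p)^2\geq\frac1H\int_0^1\!\!\int_0^1\mathcal{M}(x,y)^2\,dx\,dy
\geq\frac{\log(K)\log(K/12)}{128\pi^2}\gg(\log\log(p))^2,
\]
which is Theorem \ref{main}. \qed

\section{Remarks}\label{sec:remarks}

\begin{itemize}
\item A lower bound valid for all moduli was left open in \cite{LL}. A change of base gives $\log\log(N)\ll\Delta(N)$ for every $N\geq3$. Again we may take $N$ large, and we put $K:=\lfloor\log^{1/5}(N)\rfloor$ and $s:=K^4$. Since $N$ has at most $\log_2(N)$ prime factors, Chebyshev's estimate provides a prime $B\nmid N$ with $\log(N)<B\leq\log^2(N)$. Then $B>s$ and $B^s\leq N^{1/2}$.

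Prescribing the first $s$ digits of $u/N$ in base $B$, as in Proposition \ref{digits}, confines $u$ to an interval of length at least $N^{1/2}$. Let $d(N)$ be the number of divisors of $N$. By inclusion-exclusion, this interval contains at least
\[
N^{1/2}\,\frac{\phi(N)}{N}-d(N)\geq\frac{N^{1/2}}{d(N)}-d(N)
\]
integers coprime to $N$, and this is positive because $d(N)\ll N^{1/5}$. For such a $u$, the argument of Section \ref{sec:proof} applies with $n_i\equiv uB^{m_i}\pmod N$, with $\chi(B)=e(\theta_\chi)$, and with $\phi(N)$ in place of $p-1$.

\item The gain in the exponent comes from the ordering by slope. One could also obtain it, for the primes treated in \cite{LL}, by substituting Theorem 1.1 of \cite{K} for Nakata's result there. What Proposition \ref{slopes} adds is a direct proof of the estimate we need. M.~Lewko \cite{L} has recently given an explicit example with the same logarithmic growth for the Walsh system, in his solution of Kolmogorov's rearrangement problem.

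\item Our coefficients are supported on fewer than $\log(p)$ integers. For such coefficients, the Rademacher-Menshov theorem shows that (\ref{Delta}) holds with $O(\log\log(p))$ in place of $\Delta(p)$. A lower bound of larger order would therefore need much larger supports. We do not determine where $\Delta(p)$ lies between $\log\log(p)$ and $\log(p)$.
\end{itemize}

\end{document}
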